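\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}_\infty}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dgr}{\mathrm{d_{gr}}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf\textsc{The Massive Martin Boundary of\\ Uniform Infinite Quadrangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for each $m>0$ the equation $\Delta u=mu$ on the uniform infinite planar quadrangulation (UIPQ) almost surely has exactly one positive solution, up to a constant factor. The same holds for the normalised Laplacian, and with an i.i.d.\ potential. The Martin boundary of the killed random walk is therefore a single point, although it is a circle on $\mathbb Z^2$ and is never a point on an infinite Cayley graph. This extends the confluence of geodesic rays to positive temperature: there is a unique infinite polymer, and polymers from different vertices can be made to merge. For stationary half-planar maps we find a necessary and sufficient condition for uniqueness, and check it for the uniform infinite half-planar quadrangulation (UIHPQ).
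\end{abstract}

\section{Introduction}

All geodesic rays of a uniform infinite quadrangulation go to infinity in the same way. The purpose of this paper is to show that the phenomenon persists when shortest paths are replaced by weighted sums over all paths. It then becomes a Liouville theorem for the massive Laplacian. We begin with what is known about geodesics and about harmonic functions on these maps, and then describe the results.

\paragraph{Confluence of geodesic rays.}
After the work of Angel and Schramm~\cite{AS} on triangulations, Krikun~\cite{Kri} defined the UIPQ $\Q_\infty$ as the local limit of a uniform rooted quadrangulation $\Q_n$ with $n$ faces. Chassaing and Durhuus~\cite{CD} built an infinite quadrangulation from a tree with positive labels, and M\'enard~\cite{Men} identified the two objects. Curien, M\'enard and Miermont~\cite{CMM} proved that the geodesic rays of $\Q_\infty$ are confluent, and that the limit
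\begin{equation}\label{eq:busemann}
\lim_{z\to\infty}\big(\dgr(x,z)-\dgr(y,z)\big)
\end{equation}
exists for all vertices $x,y$, however $z$ tends to infinity. Caraceni and Curien~\cite{CC} obtained the same results for the UIHPQ $\HH$ of~\cite{CM}, and Curien and M\'enard~\cite{CuMe} treated triangulations.

These proofs use encodings from which the graph distance can be read. Less is known about quantities that the encodings do not record. Curien and Le Gall~\cite{CLGfpp} showed that certain local changes to the distance leave the scaling limit unchanged. That determines lengths of order $r$ up to an error $o(r)$, whereas \eqref{eq:busemann} concerns differences of order one.

\paragraph{Previous results in potential theory.}
The UIPQ has no non-constant bounded harmonic function~\cite{BC}, and it is in fact recurrent~\cite{GN}. The uniqueness of the potential kernel on recurrent planar maps is studied in~\cite{BvE}. In these respects the UIPQ behaves like $\mathbb Z^2$.

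Now add a mass $m>0$ and look for positive solutions of
\begin{equation}\label{eq:massive}
\Delta u=mu,\qquad\text{where}\quad \Delta u(v)=\sum_{v'\sim v}\big(u(v')-u(v)\big).
\end{equation}
On $\mathbb Z^2$ there is one extremal solution for each direction, by the theorem of Ney and Spitzer~\cite{NS}. Uniqueness fails on every infinite Cayley graph. Indeed, a unique solution equal to $1$ at the identity would be a character of the group; then $1/u$ would be a solution too, which forces $u=1$ and $m=0$.

\paragraph{Uniqueness on the UIPQ.}
Our main result, Theorem~\ref{thm:plane}, says that on $\Q_\infty$ equation \eqref{eq:massive} almost surely has \emph{exactly one} positive solution $u$ up to a factor. Equivalently, the Green function $g$ of $m-\Delta$ satisfies
\begin{equation}\label{eq:martin}
\lim_{z\to\infty}\frac{g(x,z)}{g(y,z)}=\frac{u(x)}{u(y)}\qquad\text{for all vertices }x,y.
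\end{equation}
The theorem also covers the equation $Pu=\lambda u$, where $P$ is the transition operator of simple random walk and $\lambda>1$. It allows i.i.d.\ potentials as well, which is the setting of walks in a random potential~\cite{Zer}.

The proof computes neither $g$ nor its rate of decay. On a large \emph{finite} quadrangulation, colour a vertex $z$ red if $g(x,z)/g(y,z)$ is large and blue if it is small. Since the scaling limit is a sphere, planarity prevents the two colours from both being dense. Some macroscopic ball therefore misses one colour, and if an infinite piece of map is attached deep inside that ball, the missing colour cannot reach infinity. In the tree of~\cite{CD}, attaching such a piece amounts to grafting an infinite subtree. An exact count shows that the UIPQ has this form with probability bounded below at every large scale. The general plan of shielding against competing paths scale by scale is in the spirit of the work of Gwynne and Miller~\cite{GM} on Liouville quantum gravity.

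\paragraph{Half-planar maps.}
In the half-plane we obtain a complete criterion (Theorem~\ref{thm:half}). Let a random half-planar map be invariant under shifts of its boundary $(x_i)_{i\in\mathbb Z}$. Under a logarithmic moment assumption on the degrees, the positive solution is unique if and only if
\[
\frac1n\log g(x_0,x_n)\xrightarrow[n\to\infty]{}0\qquad\text{in probability.}
\]
The Bessel scaling limit for boundary distances found in~\cite{CC} implies this condition for $\HH$. The proof adapts to positive temperature the monotonicity of Busemann functions along a boundary, familiar from first-passage percolation~\cite{ADH}. In both geometries we extract a $K_{3,3}$ minor from the sign pattern of a solution, a device we take from van der Holst~\cite{vdH}.

\paragraph{Infinite polymers.}
The Green function is the partition function of a random path with fixed endpoints. When one endpoint is sent to infinity, this path has a limit which does not depend on how the endpoint moves, and the limiting paths from two vertices can be coupled so as to merge (Corollary~\ref{cor:polymer}). As $m\to\infty$, the increments of $-\log u/\log m$ converge to \eqref{eq:busemann}. Thus $u$ is a positive-temperature version of the labels studied in~\cite{CMM,CC}.

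Three questions are left open. The exceptional null set may depend on $m$, so on a given map we obtain uniqueness for almost every mass, and not for all masses at once. We give no rate of convergence in \eqref{eq:martin}. Finally, in the full plane we treat only quadrangulations, although the deterministic part of the argument applies to general planar graphs.

\bigskip
Section~\ref{sec:prelim} sets up notation, recalls the positive construction and controls degrees along paths. Section~\ref{sec:sphere} contains the two deterministic results on Green functions of finite maps, which are combined in Section~\ref{sec:plane} to prove the main theorem. Section~\ref{sec:half} is about the half-plane and Section~\ref{sec:polymer} about polymers.

\section{Killed walks, trees and quadrangulations}\label{sec:prelim}

All graphs are connected and locally finite, and sums over neighbours take multiple edges into account. We write $B(v,s)$ for the set of vertices within distance $s$ of $v$.

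\subsection{Potentials and Green functions}

Fix $\nu\in(0,1]$ for the whole paper. A \emph{potential} is a function $V$ on the vertices such that
\[
\nu\le V(v)\le\nu^{-1}\deg v.
\]
Set $\pi=\deg+V$ and $\LL=V-\Delta$, so that $\LL f(v)=\pi(v)f(v)-\sum_{v'\sim v}f(v')$. A \emph{solution} is a function $u$ with $\LL u=0$.

On a random map we always take
\begin{equation}\label{eq:V}
V(v)=F(\deg v,\xi_v).
\end{equation}
Here the marks $\xi_v$ are, given the map, independent and uniform on $[0,1]$, and $F$ is a fixed measurable function with $\nu\le F(k,\cdot)\le k/\nu$. The choice $F=m$ gives \eqref{eq:massive}, and $F(k,\cdot)=(\lambda-1)k$ gives $Pu=\lambda u$.

The \emph{killed walk} at $v$ follows each incident edge with probability $1/\pi(v)$, and dies with probability $V(v)/\pi(v)$. Its Green function is
\begin{equation}\label{eq:green}
g(v,v')=\sum_{\gamma:v\to v'}\ \prod_{i=0}^{|\gamma|}\frac1{\pi(\gamma_i)},
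\end{equation}
the sum being over all paths. It is symmetric, and $\LL g(\cdot,v')=\mathbf 1_{\{v'\}}$. Since $V(v')g(v,v')$ is the probability of dying at $v'$, we have $g\le1/\nu$.

For a set $S$ of vertices, let $\phi_S(v)$ be the probability that the killed walk from $v$ visits $S$. Let $g^S$ be the sum \eqref{eq:green} restricted to paths that avoid $S$. Stopping at the first visit to $S$, and counting visits to $S$, we get respectively
\begin{equation}\label{eq:hit}
0\le g(v,v')-g^S(v,v')\le\nu^{-1}\phi_S(v),\qquad \phi_S(v)\le\sum_{s\in S}\pi(s)g(v,s).
\end{equation}
In particular $\phi_S(v)\ge\nu g(v,s)$ for every $s\in S$. We shall often use the following Harnack inequality:
\begin{equation}\label{eq:harnack}
f\ge0,\quad \LL f(v)\ge0,\quad v'\sim v\qquad\Longrightarrow\qquad f(v')\le\pi(v)f(v).
\end{equation}
It shows that the positive solutions equal to $1$ at a given vertex $v_0$ form a compact convex set for pointwise convergence. It also shows that if $z_n\to\infty$ in an infinite graph, a subsequence of $g(\cdot,z_n)/g(v_0,z_n)$ converges to a positive solution. Existence is therefore never in question.

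\subsection{The positive construction of the UIPQ}

A \emph{positive tree} is a rooted plane tree whose vertices carry positive integer labels, differing by at most $1$ along each edge. Its number of edges is $|\tau|$. Suppose that the root label is $1$, and add a vertex with label $0$. The \emph{successor} of a corner with label $\ell\ge2$ is the next corner with label $\ell-1$ in the cyclic contour order. The successor of a corner with label $1$ is the added vertex. Joining each corner to its successor and erasing the edges of $\tau$ gives a quadrangulation $\Phi(\tau)$. Its root edge goes from the added vertex to the root corner, and labels are distances from the added vertex.

The map $\Phi$ is a bijection between such trees with $n$ edges and rooted quadrangulations with $n$ faces. The number of these is asymptotic to a constant times $12^nn^{-5/2}$. The construction also applies to one-ended trees in which each label occurs finitely often, the cyclic order passing through infinity. In both cases labels decrease by unit steps along the contour. Hence, for $0<j<\ell$, the $j$-th iterated successor of a corner with label $\ell$ is the first later corner with label $\ell-j$.

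We use the following known facts.
\begin{enumerate}
\item[(F1)] \cite{CD,Men,Kri}; see also \cite{LGM}. Let $w_\ell$ be the sum of $12^{-|\tau|}$ over finite positive trees with root label $\ell$, and let $\rho_\ell^+(\tau)=12^{-|\tau|}/w_\ell$. There are numbers $d_\ell$, with $d_0=0$ and with $d_\ell/\ell^4$ bounded away from $0$ and $\infty$ for $\ell\geq1$, such that
\[
p(\ell,\ell')=\frac{w_\ell^2\,d_{\ell'}}{12\,d_\ell},\qquad|\ell'-\ell|\le1,
\]
is a transition kernel. Let $\mathbf P_\ell$ be the law of the following tree. The labels on its infinite spine form a Markov chain with kernel $p$, started from $\ell$. On each side of each spine vertex there is an independent tree of law $\rho_j^+$, where $j$ is the label of that vertex. Then the image of $\mathbf P_1$ under $\Phi$ is the law of $\Q_\infty$, the local limit of $\Q_n$.

\item[(F2)] \cite{LG13,Mie,LG19,LGP}. The vertex set of $\Q_n$, with the distance $n^{-1/4}\dgr$ and the uniform probability measure, converges in law in the Gromov--Hausdorff--Prokhorov sense. The limit is almost surely homeomorphic to the $2$-sphere, and its measure has full support.

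\item[(F3)] \cite{LG06}. The height of the tree $\Phi^{-1}(\Q_n)$, divided by $\sqrt n$, is tight.

\item[(F4)] \cite{CLGplane}. If $R_n=o(n^{1/4})$, then $\Q_n$ and $\Q_\infty$ can be coupled so that their balls of radius $R_n$ around the root agree with probability tending to $1$.

\item[(F5)] \cite{CMM,BC}. The law of $\Q_\infty$ is invariant under re-rooting along a simple random walk. So an almost sure property of the root edge holds almost surely for every edge.
\end{enumerate}

\subsection{Grafting an infinite tree}

Remove from a one-ended tree the spine edge between heights $i$ and $i+1$. This leaves a finite tree $\tau_i$ with a marked corner $c_i$ at height $i$, and an infinite tree $\theta_i$.

\begin{lem}\label{lem:cut}
Let $\tau$ be a finite positive tree with root label $\ell$, and let $c$ be a corner of $\tau$ at height $i\ge1$. Let $\ell'\geq1$ differ by at most $1$ from the label of $c$. Then
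\begin{equation}\label{eq:cut}
\mathbf P_\ell\big(\tau_i=\tau,\ c_i=c,\ \theta_i\text{ has root label }\ell'\big)=12^{-|\tau|-1}\,\frac{d_{\ell'}}{d_\ell},
\end{equation}
and given this event $\theta_i$ has law $\mathbf P_{\ell'}$. Moreover there is $c_*>0$ such that for $1\le k\le\ell$,
\begin{equation}\label{eq:stay}
d_\ell\,\mathbf P_\ell(\text{all labels exceed }\ell-k)\ge c_*k^4.
\end{equation}
\end{lem}

\begin{proof}
Multiply the probabilities in (F1). The factors $w_j^2$ cancel the normalisations of the two trees at each spine vertex, and the ratios of the $d_j$ telescope. This gives \eqref{eq:cut}. The conditional law comes from the Markov property of the spine.

Adding $\ell-k$ to all labels sends the triples $(\tau,c,\ell')$ with root label $k$ injectively to triples with root label $\ell$ in which all labels exceed $\ell-k$. By (F1), $d_{\ell'+\ell-k}/d_{\ell'}$ is bounded below by a positive constant. Summing \eqref{eq:cut}, we see that $d_\ell\,\mathbf P_\ell(\text{all labels of $\tau_i$ exceed }\ell-k)$ is at least a constant times $d_k$. Now let $i\to\infty$.
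\end{proof}

Let $q$ and $q'$ be graphs, with finite sets of vertices $S$ and $S'$ respectively. We call $q'$ an \emph{alteration of $q$ at $(S,S')$} if every vertex of $q$ outside $S$ is a vertex of $q'$ outside $S'$ and has the same incident edges there, except that the edges which led to $S$ now lead to $S'$. Such a vertex keeps its degree. When potentials are present we require it to keep its potential too, which is automatic for \eqref{eq:V} if it keeps its mark.

\begin{lem}\label{lem:graft}
Let $\tau$ be a finite positive tree with root label $1$. Let $c$ be a corner of $\tau$ at a non-root vertex $z$ with label $\ell>k\ge1$. Form $\tau'$ by attaching in $c$, through a new edge, a one-ended positive tree $\theta$ with root label $\ell$, whose labels all exceed $\ell-k$ and occur finitely often. Then $\Phi(\tau')$ is an alteration of $\Phi(\tau)$ at $(S,S')$. Here $S$ is the vertex set of a path, and $S'$ that of two paths, which start from $z$ and have labels $\ell,\ell-1,\dots,\ell-k$.
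\end{lem}

\begin{proof}
In $\tau'$ the corner $c$ is split into $c^-$ and $c^+$, with the corners of $\theta$ between them. Let $S$ consist of $z$ and the vertices of the first $k$ iterated successors of $c$ in $\tau$. These are also the iterated successors of $c^+$ in $\tau'$. Obtain $S'$ by adding to $S$ the vertices of the first $k$ iterated successors of $c^-$.

Consider a corner of $\tau$ other than $c$, with label $j+1$. The endpoint of its edge can change only if $c$ lies strictly between this corner and its successor, in which case $j<\ell$. The old successor is then the first corner with label $j$ after $c$ in $\tau$. The new one is the first such corner after $c^-$ in $\tau'$. If $j\le\ell-k$ they coincide. Otherwise they belong to vertices of $S$ and $S'$ respectively.

The edge issued from $c$ has both ends in $S$. Each new corner has a label greater than $\ell-k$. Its successor either lies in $\theta$, or is the first corner from $c^+$ onwards with some label in $[\ell-k,\ell]$, and so belongs to a vertex of $S$. Hence no new edge meets a vertex of $\Phi(\tau)$ outside $S$.
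\end{proof}

\subsection{Control on degrees}

Degrees are unbounded, but their averages along long paths are not. For $r\ge3$, call a simple path with $k$ vertices \emph{$r$-tame} if the sum of the degrees of its vertices is at most $A(k+\log r)$. Here $A\ge1$ is the absolute constant provided by the next lemma. A graph is $r$-tame if all its simple paths are.

\begin{lem}\label{lem:tame}
If $A$ is large enough, then $\Q_n$ is $n^{1/4}$-tame with probability tending to $1$. Moreover, with probability tending to $1$ as $r\to\infty$, all simple paths of $\Q_\infty$ that stay within distance $r^5$ of the root are $r$-tame.
\end{lem}

\begin{proof}
We use the edge peeling process of~\cite{Budd}; see also~\cite{Cur}. Quadrangulations with a general boundary of length $2p$ and weight $1/12$ per inner face have partition function $W_p=2^{p+1}(2p)!/(p!\,(p+2)!)$. Consider the resulting Boltzmann quadrangulation for $p=1$. It is a rooted quadrangulation of the sphere whose root edge has been opened.

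At each stage of a peeling exploration the holes are simple, share no vertices, and are filled with independent Boltzmann quadrangulations. A step either reveals a face, which adds three edges, or glues two edges of a hole. In a hole of perimeter $2p$, the peeled edge is glued to a prescribed adjacent edge with probability $W_{p-1}/W_p\ge1/8$, and their common vertex then leaves the holes. So all edges at a given vertex can be revealed in a number of steps which, conditionally on the past, is dominated by a geometric variable of mean $8$.

A path with $k\ge2$ vertices that begins with the root edge is coded by $\mathbf j=(j_2,\dots,j_{k-1})$. Here $j_i\ge1$ is the clockwise rank of the outgoing edge at the $i$-th vertex, counted from the incoming edge. For fixed $\mathbf j$, reveal the vertices of the path one after another. The number $T$ of steps is dominated by a sum of $k$ independent geometric variables. If $\mathbf j$ codes a simple path, the sum $D$ of its degrees satisfies $\sum_ij_i\le D\le4+6T$. Thus for some small $t>0$ and some $C<\infty$,
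\[
\E\Big[\sum_\gamma e^{tD(\gamma)}\Big]\le\sum_{\mathbf j}e^{-t\sum_ij_i}\,\E\big[e^{2t(4+6T)}\big]\le C^k,
\]
where $\gamma$ runs over the simple paths with $k$ vertices that begin with the root edge.

The Boltzmann map has $n$ faces with probability of order $n^{-5/2}$, and is then distributed as $\Q_n$. The law of $\Q_n$ is invariant under uniform re-rooting. So the probability that $\Q_n$ contains a simple path with at least two vertices which is not $n^{1/4}$-tame is at most a constant times
\[
n^{7/2}\sum_{k\ge2}C^ke^{-tA(k+\frac14\log n)}.
\]
This tends to $0$ for large $A$. Doubling $A$ takes care of single vertices. The second assertion follows from the first and (F4) with $n=\lfloor r^{21}\rfloor$, after one more increase of $A$.
\end{proof}

From now on we set $L=4A/\nu$ and $\kappa=\nu/(2A)$. Since $\log\pi\le\pi\le2\nu^{-1}\deg$, inequality \eqref{eq:harnack} has the following consequence. If $f>0$, $\LL f\ge0$, and $v,v'$ are joined by an $r$-tame path with $k$ edges, then
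\begin{equation}\label{eq:lip}
|\log f(v)-\log f(v')|\le L(k+\log r).
\end{equation}
In an $r$-tame graph we also have $\pi\le L\log r$. The next lemma gives a bound in the opposite direction.

\begin{lem}\label{lem:ascent}
Let $q$ be a finite $r$-tame graph with a potential. Suppose that $\LL f\le0$ outside a set $S$ and that $f(v_0)>0$. Then there is a path $v_0,v_1,\dots$ ending in $S$ along which $f(v_k)\ge r^{-1}e^{\kappa k}f(v_0)$. In particular,
\begin{equation}\label{eq:decay}
\phi_S(v)\le r\,e^{-\kappa\,\dgr(v,S)},\qquad g(v,v')\le\nu^{-1}r\,e^{-\kappa\,\dgr(v,v')}.
\end{equation}
\end{lem}

\begin{proof}
If $v\notin S$ and $f(v)>0$, some neighbour $v'$ satisfies $f(v')\ge(1+\nu/\deg v)f(v)$. Iterating gives a simple path, which must end in $S$ because $q$ is finite. By the Cauchy--Schwarz inequality,
\[
\log\frac{f(v_k)}{f(v_0)}\ge\frac\nu2\sum_{i<k}\frac1{\deg v_i}\ge\frac{\kappa k^2}{k+\log r}\ge\kappa k-\log r.
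\]
To get \eqref{eq:decay}, apply this to $\phi_S\le1$ and to $g(\cdot,v')\le1/\nu$.
\end{proof}

\section{A study of Green functions on finite maps}\label{sec:sphere}

This section is deterministic. Every graph comes with a potential and with a root edge, whose endpoints are $x$ and $y$. Fix numbers $0<a<a'<b'<b$. In a finite graph, call a vertex $v$
\[
\text{\emph{blue} if }\ g(x,v)<a'g(y,v),\qquad\text{\emph{red} if }\ g(x,v)>b'g(y,v).
\]
Some vertices may have neither colour. We also set $h=-\log g(y,\cdot)$. Applying \eqref{eq:harnack} to $g(\cdot,v)$ gives
\begin{equation}\label{eq:xy}
g(x,v)\le\pi(y)g(y,v)\qquad\text{for all }v.
\end{equation}
In an $r$-tame graph $h(x)$ and $h(y)$ are $O(\log r)$, since $g(y,x)$ and $g(y,y)$ lie between $1/(\pi(x)\pi(y))$ and $1/\nu$.

\subsection{The two colours cannot both be dense}

\begin{prop}\label{prop:dense}
Let $r_n\to\infty$ and let $q_n$ be finite $r_n$-tame planar graphs. Suppose that $(q_n,r_n^{-1}\dgr)$ converges in the Gromov--Hausdorff sense to a space $X$ homeomorphic to the $2$-sphere. Then there is no sequence $s_n=o(r_n)$ such that every vertex of $q_n$ is within distance $s_n$ of both a red vertex and a blue vertex.
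\end{prop}

\begin{proof}
Suppose that there is such a sequence. We drop the index $n$ and construct a $K_{3,3}$ minor in $q$ for $n$ large.

\emph{Descending paths.} Let $\mu=(a'+b')/2$ and $f=g(x,\cdot)-\mu g(y,\cdot)$. Then $\LL f\le0$ away from $x$, and $\LL(-f)\le0$ away from $y$. At a red vertex $f\ge\frac12(b'-a')e^{-h}$, and at a blue vertex $-f\ge\frac12(b'-a')e^{-h}$. By \eqref{eq:xy}, $|f|\le(\pi(y)+\mu)e^{-h}$ everywhere. Lemma~\ref{lem:ascent} therefore joins each red vertex to $x$ inside $\{f>0\}$, and each blue vertex to $y$ inside $\{f<0\}$, by a path $(v_k)$ such that
\begin{equation}\label{eq:descend}
h(v_k)\le h(v_0)-\kappa k+O(\log r).
\end{equation}

\emph{Three points on a level set.} Embed the rescaled graphs and $X$ in one compact space, in which they converge for the Hausdorff distance. By \eqref{eq:lip} and the Arzel\`a--Ascoli argument, we may pass to a subsequence along which $y$ tends to a point $p_0\in X$ and $h/r$ converges to a continuous function $H$ on $X$. By this we mean that $h(v)/r\to H(p)$ whenever $v\to p$. We have $H(p_0)=0$, and $H>0$ elsewhere by \eqref{eq:decay}.

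Pick $o\ne p_0$ and $t\in(0,H(o))$. We choose paths $\sigma_1,\sigma_2,\sigma_3$ in $X$, with endpoints $p_1,p_2,p_3$, one after another. A sphere minus finitely many points is path connected, so there is a path from $o$ to $p_0$ that avoids $p_1,\dots,p_{i-1}$. Let $\sigma_i$ be this path stopped when $H$ first equals $t$. The points $p_i$ are distinct, $H\ge t$ on $\sigma_i$, and $p_j\notin\sigma_i$ for $j\ne i$.

\emph{The minor.} Approximate each $\sigma_i$ by a path $\gamma_i$ of $q$, going from a common vertex that tends to $o$ to a vertex $z_i$ that tends to $p_i$. We can choose $s=o(r)$ with $s\ge\log^2r$ and with the following two properties. First, $h\ge tr-s$ on the three paths $\gamma_i$. Second, $B(z_i,s)$ contains a red vertex and a blue vertex at which $h\le tr+s$. Let $\alpha_i$ and $\beta_i$ be the descending paths from these two vertices. By \eqref{eq:descend}, after $k$ steps on either path we have
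\begin{equation}\label{eq:descend2}
h\le tr+2s-\kappa k.
\end{equation}

Set $D_i=B(z_i,(1+4/\kappa)s)$. For large $n$ the sets $D_i$ are disjoint and contain neither $x$, nor $y$, nor the starting point of the $\gamma_i$. Also $\gamma_i$ avoids $D_j$ for $j\ne i$. A vertex of $\alpha_i$ or $\beta_i$ outside $D_i$ is reached after more than $4s/\kappa$ steps. By \eqref{eq:descend2} it has $h<tr-2s$, so it lies on none of the $\gamma_j$. Finally, $\alpha_i$ and $\beta_i$ avoid $D_j$ for $j\ne i$. Indeed, reaching $D_j$ takes at least a constant times $r$ steps, which is incompatible with \eqref{eq:descend2} because $h\ge tr-o(r)$ on $D_j$.

Let $\Gamma$ be the union of the parts of the $\gamma_i$ before their first visit to $D_i$. Let $U_+$ be the union of the parts of the $\alpha_i$ after their last visit to $D_i$, and define $U_-$ in the same way from the $\beta_i$. These three sets are connected, since the $\gamma_i$ have a common start, the $\alpha_i$ end at $x$ and the $\beta_i$ end at $y$. The sets $U_+$ and $U_-$ are disjoint because $f$ has opposite signs on them. Hence $\Gamma,U_+,U_-,D_1,D_2,D_3$ are six disjoint connected sets, and each of the first three is adjacent to each of the last three. This contradicts planarity.
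\end{proof}

\subsection{A ball without blue vertices screens off its centre}

We now alter the graph near the centre of a ball that misses one colour. The next result says that the ratio $u(x)/u(y)$ then stays on the corresponding side, for every positive solution $u$ which does not vary too much over the altered set.

\begin{prop}\label{prop:screen}
Let $\eta\in(0,1)$ and $\epsilon=\kappa\eta/(20L)$. The following holds when $r$ is large enough in terms of $\eta,\nu,a,a',b',b$. Let $q$ be an $r$-tame graph with at most $r^5$ vertices, and let $z$ be a vertex with $\dgr(z,\{x,y\})\ge\eta r$. Let $q'$ be an alteration of $q$ at $(S,S')$, where $z\in S\subset B(z,\epsilon r)$. Let $u$ be a positive solution on $q'$ such that
\begin{equation}\label{eq:osc}
\max_{S'}u\le e^{4L\epsilon r}\min_{S'}u.
\end{equation}
If the ball $B(z,\eta r)$ of $q$ has no blue vertex, then $u(x)>a\,u(y)$. If it has no red vertex, then $u(x)<b\,u(y)$.
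\end{prop}

\begin{proof}
The second assertion is the first with $x,y$ exchanged and with $(1/b,1/b')$ in place of $(a,a')$. We prove the first. All Green functions and distances refer to $q$, and $C$ denotes a constant that may change from line to line.

Set $t=h(z)-3L\epsilon r$ and $\Lambda=\{h\le t\}$. By \eqref{eq:lip}, for large $r$,
\begin{equation}\label{eq:onS}
h\ge t+L\epsilon r\quad\text{on }S,
\end{equation}
so $\Lambda$ and $S$ are disjoint. By \eqref{eq:decay} we have $t\ge\kappa\eta r/2$, so $x$ and $y$ belong to $\Lambda$.

Run the killed walk on $q'$ from $v\in\{x,y\}$ until it reaches $S'$. It moves in a finite set, exactly as the killed walk on $q$ does before reaching $S$. Hence $u(v)$ is the mean value of $u$ at the point of arrival, counted as $0$ if the walk dies first. Splitting the path at its last visit to $\Lambda$ gives
\begin{equation}\label{eq:last}
u(v)=\sum_{\zeta\in\Lambda}g^S(v,\zeta)\,\psi(\zeta),\qquad v\in\{x,y\}.
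\end{equation}
Here $\psi(\zeta)/\pi(\zeta)$ is the same mean value for a walk started from $\zeta$, restricted to the event that it does not return to $\Lambda$. Note that $\psi$ is non-negative and does not depend on $v$. It vanishes unless $\zeta$ has a neighbour in $q$ outside $\Lambda$, and
\begin{equation}\label{eq:psi}
\psi(\zeta)\le\pi(\zeta)\,\phi_S(\zeta)\max_{S'}u.
\end{equation}

\emph{Terms far from $z$.} If $\psi(\zeta)\ne0$, then $g(y,\zeta)\le r^Ce^{-t}$ by \eqref{eq:harnack}. Using \eqref{eq:psi} and \eqref{eq:decay}, we see that the vertices $\zeta\notin B(z,\eta r)$ contribute at most
\[
r^Ce^{-t-\kappa(\eta-\epsilon)r}\max_{S'}u
\]
to $u(y)$. On the other hand $z\in S$, so $u(y)\ge\phi_S(y)\min_{S'}u\ge\nu e^{-h(z)}\min_{S'}u$. By \eqref{eq:osc}, the proportion of $u(y)$ which comes from these vertices is at most
\[
r^C\exp\big(7L\epsilon r-\kappa(\eta-\epsilon)r\big)\le r^Ce^{-\kappa\eta r/2}=o(1).
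\]

\emph{Terms close to $z$.} By \eqref{eq:hit}, \eqref{eq:xy} and \eqref{eq:onS}, uniformly in $\zeta\in\Lambda$,
\[
g(x,\zeta)-g^S(x,\zeta)\le r^Ce^{-t-L\epsilon r}=o(1)\,g(y,\zeta).
\]
If $\zeta\in\Lambda\cap B(z,\eta r)$, then $\zeta$ is not blue. Therefore
\[
g^S(x,\zeta)\ge(a'-o(1))\,g(y,\zeta)\ge(a'-o(1))\,g^S(y,\zeta).
\]
Inserting both estimates in \eqref{eq:last} gives $u(x)\ge(a'-o(1))u(y)$, and $a'>a$.
\end{proof}

\section{Uniqueness on the UIPQ}\label{sec:plane}

\begin{thm}[Massive Liouville theorem]\label{thm:plane}
Equip $\Q_\infty$ with a potential of the form \eqref{eq:V}. Almost surely the equation $\Delta u=Vu$ has a positive solution, and this solution is unique up to a constant factor.
\end{thm}

We first put Proposition~\ref{prop:dense} in probabilistic form. Keep $a<a'<b'<b$ fixed. Consider a rooted quadrangulation with $n$ faces and a potential, and set $r=n^{1/4}$. Call a vertex $z$ \emph{$\eta$-sheltered} if $\dgr(z,\{x,y\})\ge\eta r$ and at least one of the two colours is absent from $B(z,\eta r)$. Given $\eta,\delta,K>0$, call the quadrangulation \emph{good} if
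\begin{itemize}
\item it is $r$-tame;
\item its positive tree has height at most $K\sqrt n$;
\item it has at least $\delta n$ vertices which are $\eta$-sheltered.
\end{itemize}

\begin{lem}\label{lem:good}
For every $\beta>0$ there are $\eta\in(0,1)$ and $\delta,K>0$ such that $\Q_n$ is good with probability at least $1-\beta$ for all large $n$.
\end{lem}

\begin{proof}
The first two conditions are handled by Lemma~\ref{lem:tame} and (F3). If $z$ is $2\eta$-sheltered, all vertices of $B(z,\eta r)$ are $\eta$-sheltered. By (F2), for fixed $\eta$ and small $\delta$, all balls of radius $\eta r$ have at least $\delta n$ vertices with probability close to $1$. So it is enough to prove that
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\P(\Q_n\text{ has no $\eta$-sheltered vertex})=0.
\]

Otherwise there are $\eta_j\to0$ and $n_j\to\infty$ such that, with probability bounded below, $\Q_{n_j}$ is tame and has no $\eta_j$-sheltered vertex. By Skorokhod's theorem we may assume that the convergence (F2) is almost sure. With positive probability the above event then occurs for infinitely many $j$. For these $j$, every vertex at distance at least $\eta_jr$ from the root edge has both colours within distance $\eta_jr$. Hence every vertex has both colours within distance $o(r)$. This contradicts Proposition~\ref{prop:dense}.
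\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For $R\in\{1,2,\dots,\infty\}$, let $J_R$ be the set of values $u(x)$, where $u\ge0$, $u(y)=1$, and $\LL u=0$ at all vertices within distance $R$ of the root vertex. For finite $R$ it depends only on the ball of radius $R+1$ and its marks. By convexity and \eqref{eq:harnack}, the sets $J_R$ are compact intervals which decrease to $J_\infty$.

Two positive solutions that are not proportional have different ratios across some edge. By (F5) it therefore suffices to show that $J_\infty$ is almost surely a single point. Suppose not. Then there are $0<a<b$ such that the events $\mathcal A_R=\{[a,b]\subset J_R\}$ satisfy
\[
\alpha:=\P(\Q_\infty\in\mathcal A_\infty)>0.
\]
Since $\mathcal A_R$ decreases to $\mathcal A_\infty$, we have
\begin{equation}\label{eq:tozero}
\P(\Q_\infty\in\mathcal A_R\setminus\mathcal A_\infty)\xrightarrow[R\to\infty]{}0.
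\end{equation}
We shall bound this probability below, uniformly in $R$.

Choose $a'<b'$ in $(a,b)$. Take $\eta,\delta,K$ from Lemma~\ref{lem:good} with $\beta=\alpha/4$, and take $\epsilon$ from Proposition~\ref{prop:screen}. None of these constants depends on $R$. Now fix a finite $R$. By local convergence, $\P(\Q_n\in\mathcal A_R)$ tends to $\P(\Q_\infty\in\mathcal A_R)\ge\alpha$. So for large $n$,
\begin{equation}\label{eq:goodalive}
\P(\Q_n\text{ is good and belongs to }\mathcal A_R)\ge\alpha/2.
\end{equation}

\emph{Counting favourable cuts of the spine.} Realise $\Q_\infty$ as the image under $\Phi$ of a tree of law $\mathbf P_1$. Each finite quadrangulation $\Phi(\tau_i)$ inherits the marks of its vertices, and hence has its own potential \eqref{eq:V}. Let $N$ be large and $k=\lfloor\epsilon N^{1/4}\rfloor$. Let $Y_N$ be the number of indices $i\ge1$ such that
\begin{enumerate}
\item[(i)] $N\le|\tau_i|\le2N$, and $\Phi(\tau_i)$ is good and belongs to $\mathcal A_R$;
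\item[(ii)] the vertex $z$ of the corner $c_i$ is $\eta$-sheltered in $\Phi(\tau_i)$;
\item[(iii)] the root of $\theta_i$ has the same label $\ell$ as $z$, and all labels of $\theta_i$ exceed $\ell-k$.
\end{enumerate}
Condition (ii) implies $\ell\ge\eta N^{1/4}>k$. Every sheltered vertex is a non-root vertex of the tree and has at least one corner. Sum \eqref{eq:cut} over trees and corners, and use \eqref{eq:stay}, \eqref{eq:goodalive} and the asymptotic number of trees. This gives
\[
\E[Y_N]\ge c\sum_{n=N}^{2N}n^{-5/2}\cdot\frac\alpha2\cdot\delta n\cdot k^4\ge c'\sqrt N
\]
for large $N$, where $c,c'>0$ depend neither on $N$ nor on $R$. An index $i$ counted by $Y_N$ is at most the height of $\tau_i$, so $Y_N\le K\sqrt{2N}$. It follows that
\begin{equation}\label{eq:positive}
\P(Y_N>0)\ge c'':=\frac{c'}{K\sqrt2}.
\end{equation}

\emph{Effect of a favourable cut.} Suppose that $i$ satisfies (i)--(iii), and set $q=\Phi(\tau_i)$ and $r=|\tau_i|^{1/4}$. By Lemma~\ref{lem:graft}, $\Q_\infty$ is an alteration of $q$ at some $(S,S')$ with $z\in S\subset B(z,\epsilon r)$. All labels in $S$ and in $\theta_i$ are at least $\ell-k$, which exceeds $R+1$ for large $N$. So $q$ and $\Q_\infty$ have the same set $J_R$, and $\Q_\infty\in\mathcal A_R$.

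Suppose also that the simple paths of $\Q_\infty$ within distance $N^{5/4}$ of the root are all $N^{1/4}$-tame. By Lemma~\ref{lem:tame} this has probability $1-o(1)$. The two paths that make up $S'$ start from $z$, have $k$ edges and have labels at most $2N+1$. Hence they are $r$-tame, and \eqref{eq:lip} shows that every positive solution $u$ on $\Q_\infty$ satisfies \eqref{eq:osc}. As $z$ is sheltered, Proposition~\ref{prop:screen} applies. Either all positive solutions satisfy $u(x)>a\,u(y)$, or all satisfy $u(x)<b\,u(y)$. In both cases $\Q_\infty\notin\mathcal A_\infty$.

Letting $N\to\infty$ in \eqref{eq:positive}, we obtain $\P(\Q_\infty\in\mathcal A_R\setminus\mathcal A_\infty)\ge c''$ for every $R$. This contradicts \eqref{eq:tozero}.
\end{proof}

\section{Half-planar maps}\label{sec:half}

By a \emph{half-planar map} we mean an infinite, one-ended, locally finite planar map with exactly one face of infinite degree. We assume that the contour of this outer face is a doubly infinite path $(x_i)_{i\in\mathbb Z}$, not necessarily simple, and that the map is rooted at the boundary edge $x_0x_1$. A random half-planar map is \emph{stationary} if its law is unchanged when the root is moved one step along the contour.

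\begin{thm}\label{thm:half}
Equip a stationary half-planar map with a potential of the form \eqref{eq:V}. If
\begin{equation}\label{eq:subexp}
\frac1n\log g(x_0,x_n)\xrightarrow[n\to\infty]{}0\qquad\text{in probability,}
\end{equation}
then almost surely the positive solution is unique up to a constant factor. The converse holds when $\E[\log\deg x_0]<\infty$.
\end{thm}

Call a positive solution \emph{extremal} if it is an extreme point of the set of positive solutions with $u(x_0)=1$. Any solution lying between $0$ and an extremal solution $u$ is then a multiple of $u$. By the Krein--Milman theorem, uniqueness amounts to there being only one extremal solution.

\begin{lem}\label{lem:nodal}
If $u$ is extremal and $u'$ is any positive solution, the set $\{u>u'\}$ is either empty, or infinite and connected.
\end{lem}

\begin{proof}
Each vertex where $u-u'$ is positive has a neighbour where it is larger, so all components of $\{u>u'\}$ are infinite. For a union $D$ of components, set $f_D=(u-u')\mathbf 1_D$. Write $\mathsf Kf(v)=\pi(v)^{-1}\sum_{v'\sim v}f(v')$. Then $f_D\le\mathsf Kf_D$ and $0\le f_D\le u$. So $\mathsf K^nf_D$ increases to a solution between $0$ and $u$, which equals $c_Du$ for some constant $c_D$.

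We have $f_D\le c_Du$. Conversely, $f_D\le cu$ implies $c_D\le c$. Thus $c_D=\sup(f_D/u)$. If $D$ and $D'$ were distinct components, $c_{D\cup D'}$ would therefore equal $\max(c_D,c_{D'})$. By linearity it equals $c_D+c_{D'}$. This is impossible, as both constants are positive.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $u,u'$ be extremal solutions on a half-planar map. Then $i\mapsto u(x_i)/u'(x_i)$ is monotone. If it is constant, then $u=u'$.
\end{lem}

\begin{proof}
Suppose that the sequence is not monotone. After exchanging $u$ and $u'$ if necessary, there are $i<j<k$ and $\mu>0$ such that $u>\mu u'$ at $x_i$ and $x_k$, while $u<\mu u'$ at $x_j$. By Lemma~\ref{lem:nodal}, a simple path in $\{u>\mu u'\}$ joins $x_i$ to $x_k$. Close it by an arc through the outer face between the corners $i$ and $k$. The resulting Jordan curve separates the corner $j$ from all boundary corners with index outside $[i,k]$. Since the map has one end, only finitely many vertices lie on the same side as $x_j$. But $x_j$ belongs to the infinite connected set $\{u'>u/\mu\}$, which avoids the curve. This is a contradiction.

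Now suppose that the ratio is constant, so that $f=u-u'$ vanishes on the boundary, and suppose that $f\not\equiv0$. The boundary and the set $\{f\ne0\}$ are both infinite, so no finite set separates them. By Menger's theorem they are joined by three disjoint paths. Stop each path just before it first enters $\{f\ne0\}$. At the last vertex of a stopped path, $f$ vanishes and $\LL f=0$, while some neighbour has $f\neq0$. So this vertex has neighbours of both signs. Add a vertex in the outer face, and join it to the starting points of the three paths. Each stopped path is now adjacent to the new vertex and to the two connected sets $\{f>0\}$ and $\{f<0\}$. This is a $K_{3,3}$ minor in a planar graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Assume \eqref{eq:subexp}. For a positive solution $u$, let $\varphi_u(i)=\log(u(x_{i+1})/u(x_i))$, and set
\[
\Omega_i=\max_u\varphi_u(i)-\min_u\varphi_u(i).
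\]
The sequence $(\Omega_i)$ is non-negative and stationary. Each maximum or minimum is attained on a closed face of the convex set of normalised solutions, and hence at an extremal solution. By Lemma~\ref{lem:boundary}, the sequences $\varphi_u$ with $u$ extremal are totally ordered. So for each $n$ there is one pair $u,u'$ such that $\Omega_i=\varphi_u(i)-\varphi_{u'}(i)$ for all $0\le i<n$.

By optional stopping and \eqref{eq:hit}, a positive solution satisfies $u(v)\ge\phi_{\{v'\}}(v)u(v')\ge\nu g(v,v')u(v')$. Therefore
\[
\sum_{i=0}^{n-1}\Omega_i=\log\frac{u(x_n)\,u'(x_0)}{u(x_0)\,u'(x_n)}\le-2\log\big(\nu g(x_0,x_n)\big).
\]
Stationarity and \eqref{eq:subexp} give $\E[\Omega_0\wedge1]\le\E[(n^{-1}\sum_{i<n}\Omega_i)\wedge1]\to0$. So almost surely all the $\Omega_i$ vanish, and any two extremal solutions agree on the boundary. By Lemma~\ref{lem:boundary} they are equal.

Conversely, suppose that the solution $u$ is unique and that $\E[\log\deg x_0]<\infty$. Let $e_n=\E[\log g(x_0,x_n)]$. It is finite, as we see by keeping only the boundary path in \eqref{eq:green}. By stationarity and symmetry, $e_n=e_{-n}$. Every subsequential limit of $g(\cdot,x_n)/g(x_0,x_n)$ as $n\to\pm\infty$ equals $u/u(x_0)$. By \eqref{eq:harnack} and dominated convergence,
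\[
e_{n-1}-e_n=\E\Big[\log\frac{g(x_1,x_n)}{g(x_0,x_n)}\Big]\xrightarrow[n\to\pm\infty]{}\E[\varphi_u(0)].
\]
As $(e_n)$ is even, this limit is its own opposite, and so $e_n/n\to0$. Since $\log g$ is bounded above, \eqref{eq:subexp} follows.
\end{proof}

\begin{cor}\label{cor:uihpq}
Theorem~\ref{thm:plane} also holds for the UIHPQ $\HH$.
\end{cor}

\begin{proof}
The UIHPQ is a half-planar map~\cite{CM}. It is stationary, being a local limit of finite maps rooted uniformly on their boundary. Caraceni and Curien~\cite[Section~5]{CC} proved that $n^{-1/2}\dgr(x_0,x_n)$ converges in law to a five-dimensional Bessel process at time $1$. They also proved that $s^{-4}\#B(x_0,s)$ converges in law as $s\to\infty$.

In their positive construction, each edge that meets $B(x_0,s)$ comes from a tree corner with label at most $s+1$. There are at most $3\,\#B(x_0,s+2)$ such corners, counting two for each tree edge with labels at most $s+2$ and one for each root of a tree with such a label. So with probability tending to $1$, a geodesic from $x_0$ to $x_n$ has at most $n^{2/3}$ vertices, all of degree at most $n^3$. Keeping only this path in \eqref{eq:green} gives $\log g(x_0,x_n)\ge-Cn^{2/3}\log n$. Together with $g\le1/\nu$, this proves \eqref{eq:subexp}.
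\end{proof}

\section{Infinite polymers and the zero-temperature limit}\label{sec:polymer}

The \emph{polymer from $v$ to $z$} is the random path whose law is proportional to the summands in \eqref{eq:green}. In the following statement $u$ is the positive solution given by Theorem~\ref{thm:plane} or Corollary~\ref{cor:uihpq}.

\begin{cor}\label{cor:polymer}
On $\Q_\infty$ and on $\HH$, almost surely:
\begin{enumerate}
\item[(i)] the limit \eqref{eq:martin} holds for all pairs of vertices;
\item[(ii)] as $z\to\infty$, the polymer from any vertex to $z$ converges in the sense of finite-dimensional distributions to the Markov chain that follows each edge from $v$ to $v'$ with probability $u(v')/(\pi(v)u(v))$;
\item[(iii)] two copies of this chain, started from any two vertices, can be coupled so that they eventually coincide up to a shift of time.
\end{enumerate}
\end{cor}

\begin{proof}
The functions $g(\cdot,z)/g(y,z)$ form a precompact family, and all their limit points as $z\to\infty$ equal $u/u(y)$. This proves (i). From a vertex $v\ne z$, the polymer follows an edge to $v'$ with probability $g(v',z)/(\pi(v)g(v,z))$, so (ii) follows from (i).

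If $f$ is a bounded harmonic function of the limiting chain, then $(f+C)u$ is a positive solution for large $C$. Hence $f$ is constant. For a Markov chain, the absence of non-constant bounded harmonic functions is equivalent to the existence of the couplings in (iii), by the theorem of Aldous and Thorisson~\cite{AT}.
\end{proof}

We finish by recovering the limit \eqref{eq:busemann} from the solutions of \eqref{eq:massive}. By~\cite{CMM} and~\cite[Section~4.3]{CC}, that limit exists on $\Q_\infty$ and on $\HH$, and equals the difference of labels in the unconstrained Schaeffer construction.

\begin{prop}
On $\Q_\infty$ or $\HH$, let $u_m$ be a positive solution of \eqref{eq:massive} for each $m>1$. Almost surely, for all vertices $x,y$,
\[
\lim_{m\to\infty}\frac{\log u_m(y)-\log u_m(x)}{\log m}=\lim_{z\to\infty}\big(\dgr(x,z)-\dgr(y,z)\big).
\]
\end{prop}

\begin{proof}
Normalise $u_m$ to equal $1$ at the root. By \eqref{eq:harnack}, the functions $-\log u_m/\log m$ are pointwise bounded as $m\to\infty$. Let $l$ be a limit point. The equation $\sum_{v'\sim v}u_m(v')=(\deg v+m)u_m(v)$ gives
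\[
\min_{v'\sim v}l(v')=l(v)-1\qquad\text{for all }v.
\]
So $l$ is $1$-Lipschitz, and there is an infinite path $(z_n)$ from $y$ along which $l$ decreases by one at each step. This path is a geodesic ray, and
\[
l(x)-l(y)\le\dgr(x,z_n)-\dgr(y,z_n).
\]
Let $n\to\infty$, and then exchange $x$ and $y$. We find that $l(x)-l(y)$ equals \eqref{eq:busemann}. Since this identifies every limit point, the proposition follows.
\end{proof}

\end{document}
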